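\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand\Nb{\mathbb{N}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Db{\mathbb{D}}
\newcommand\Tb{\mathbb{T}}
\newcommand\CA{\EuScript{A}}
\newcommand\CB{\EuScript{B}}
\newcommand\CD{\EuScript{D}}
\newcommand\CH{\EuScript{H}}
\newcommand\CK{\EuScript{K}}
\newcommand\CL{\EuScript{L}}
\newcommand\CM{\EuScript{M}}
\newcommand\CO{\EuScript{O}}
\newcommand\CU{\EuScript{U}}
\newcommand\CV{\EuScript{V}}
\newcommand\Clb{\mathcal{B}}
\newcommand\Clk{\mathcal{K}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\id}{id}
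\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Invertible Groups and Stable Isomorphisms]{Disconnected Invertible Groups and Stable Isomorphisms for CSL Algebras with Commutative Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $d$, the algebra $H^\infty(\Db^d)$ is a contractive retract of the CSL algebra of a multiplicity free CSL on a separable Hilbert space. Consequently, the connectedness problem has a negative answer for CSL algebras: the invertible group can have continuum many components. Moreover, both $K_0$ and $K_1$ of a CSL algebra can contain classes that do not come from its diagonal, and a single CSL algebra maps onto every separable uniform algebra. We also show that rigidity with respect to stable isomorphisms does not survive an arbitrarily small distortion. For every $\varepsilon>0$ there is a reflexive algebra with commutative diagonal whose stabilization is $(1+\varepsilon)$-isomorphic to that of a fixed multiplicity free CSL algebra, but which is not isomorphic to any CSL algebra.
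\end{abstract}

\subjclass[2020]{47L35, 47L40, 46L80, 46J15}
\keywords{CSL algebra, invertible group, $K$-theory, stable isomorphism}

\maketitle

\section{Introduction}

Continuing the work of Kakariadis, Katsoulis and Li \cite{KKL}, Katsoulis, Miao, Wu and Yuan \cite{KMWY} recently proved that two CSL algebras with commutative diagonals are unitarily equivalent as soon as their stabilizations are isometrically isomorphic. Such results suggest that these algebras are largely governed by their diagonals. Older questions express the same expectation. The best known is the connectedness problem, which asks whether the invertible group of a nest algebra is connected, as that of its diagonal is. In this paper we show that for CSL algebras the expectation fails, even when the diagonal is maximal abelian. The reason is that such an algebra can have a homomorphism onto $H^\infty(\Db^d)$ which splits and which sends the diagonal to the constants.

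We first fix some notation. A \textit{commutative subspace lattice} (CSL) is a strongly closed lattice $\CL$ of commuting projections containing $0$ and $I$. The \textit{CSL algebra} $\Alg(\CL)$ consists of the operators that leave invariant the range of every member of $\CL$. The diagonal of an operator algebra $\CA$ is $\diag(\CA):=\CA\cap\CA^*$, so that $\diag(\Alg(\CL))=\CL'$. A CSL is \textit{multiplicity free} if $\CL'$ is a maximal abelian self-adjoint algebra (MASA). We write $\Clk$ for the compact operators on $\CK=l^2(\Nb)$, where $\Nb=\{0,1,2,\dots\}$. Minimal and Hilbert space tensor products are denoted by $\otimes$, and algebraic ones by $\odot$. The \textit{stabilization} of $\CA$ is $\CA\otimes\Clk$. Our general references are \cite{Arv, Dav} for CSL algebras and \cite{Bla} for the $K$-theory of Banach algebras.

The connectedness problem arose in systems theory in the 1970s and was promoted by Arveson (see \cite{Dav, DO}). The obvious candidates for a counterexample come from invertible functions in $H^\infty(\Db)$ with no bounded logarithm, but Pitts \cite{Pit92} showed that the operator which had been proposed lies in the identity component. Davidson and Orr \cite{DO} proved connectedness for nests of infinite multiplicity, and Davidson, Orr and Pitts \cite{DOP} for nests with no isolated atoms of finite multiplicity. The group $K_0$ of a nest algebra was determined by Pitts \cite{Pit89}, and the idempotents were studied by Larson and Pitts \cite{LP}. We are not aware of an earlier example of a CSL algebra whose invertible group is disconnected, or whose $K$-theory is not generated by that of its diagonal.

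Section~2 contains the main construction. For each $d\ge1$ we define an explicit multiplicity free CSL algebra $\CA_d$ on a separable Hilbert space. In Theorem~\ref{thm:retract} we produce unital contractive homomorphisms
\[
H^\infty(\Db^d)\xrightarrow{\ \iota\ }\CA_d\xrightarrow{\ \Phi\ }H^\infty(\Db^d),\qquad \Phi\circ\iota=\id .
\]
The starting point is the discovery of Kadison and Singer \cite{KS} that a continuous MASA is the range of many conditional expectations. The difference of two of these is a nonzero bimodule map which annihilates the MASA. We arrange $\CA_d$ so that compositions of such maps obey a Leibniz rule, and iterated ultrafilter limits turn this rule into the multiplication of power series. As a first consequence, one CSL algebra has all separable uniform algebras among its quotients (Corollary~\ref{cor:universal}).

In Section~3 we transfer the topology of $H^\infty(\Db^d)$ to $\CA_d$. Theorems~\ref{thm:inv} and~\ref{thm:idem} give the following:
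\begin{itemize}
\item[(i)] the invertible group of $\CA_d$ has continuum many components, and $K_1(\CA_d)$ contains a copy of $\Rb$;
\item[(ii)] there is an idempotent in $M_2(\CA_2)$ whose class in $K_0(\CA_2)$ does not come from the diagonal.
\end{itemize}
The first statement answers the connectedness problem negatively for the class of CSL algebras. It does not settle the problem for nest algebras; see Remark~\ref{rem:atomic}.

In Section~4 we return to stable isomorphisms. The idempotent in (ii) cuts out a reflexive algebra $\CB$ with commutative diagonal. Theorem~\ref{thm:stable} shows that $\CB\otimes\Clk$ and $\CA_2\otimes\Clk$ are isomorphic, with completely bounded distortion as close to $1$ as we please, although $\CB$ is not even algebraically isomorphic to a CSL algebra. This does not conflict with \cite[Corollary 2.10]{KMWY}, which compares two CSL algebras through an isometry. It shows that the rigidity of algebras with commutative diagonals depends on exact isometry, and that the class of CSL algebras is not closed under almost isometric stable isomorphism.

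\section{Bounded analytic functions as retracts of CSL algebras}

Fix $d\ge1$ and give $\Nb^d$ the coordinatewise order. By an \textit{interval} we mean a set $J=[s,t]$ with $s,t\in\Nb$ and $s<t$. It is \textit{short} if $t=s+1$ and \textit{long} otherwise. Let $C$ be the countable set of pairs $c=(i,J)$, where $1\le i\le d$ and $J$ is an interval. For $u\le v$ in $\Nb^d$, put
\[
C(u,v):=\{(i,J)\in C: J\subset[u_i,v_i]\}.
\]
This set is finite and $C(u,u)=\emptyset$. If $u\le w\le v$, then $C(u,w)$ and $C(w,v)$ are \textit{disjoint} subsets of $C(u,v)$.

Let $\CH_0=L^2(\Tb^C)$ with respect to Haar measure. The monomials $\zeta^n$, where $n=(n_c)$ is a finitely supported family of integers, form an orthonormal basis. Let $U_c$ be multiplication by the coordinate $\zeta_c$. These unitaries generate the MASA $\CD_0=L^\infty(\Tb^C)$. We write operators on $\CH=l^2(\Nb^d)\otimes\CH_0$ as matrices $T=[T_{uv}]$ over $\Clb(\CH_0)$, and denote by $\CD$ the MASA of diagonal matrices with entries in $\CD_0$. Define $\CA_d$ to be the set of all $T\in\Clb(\CH)$ such that
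\begin{equation}\label{eq:def}
\begin{aligned}
&T_{uv}=0 &&\text{unless } u\le v,\\
&T_{uv}U_c=U_cT_{uv} &&\text{if } u\le v \text{ and } c\notin C(u,v).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:csl}
The set $\CA_d$ is the CSL algebra of a multiplicity free CSL, and $\diag(\CA_d)=\CD$.
\end{lem}

\begin{proof}
For $A,B\in\CA_d$ we have
\begin{equation}\label{eq:prod}
(AB)_{uv}=\sum_{u\le w\le v}A_{uw}B_{wv},
\end{equation}
and each term commutes with $U_c$ for $c\notin C(u,v)$. Thus $\CA_d$ is an algebra, and it contains $\CD$. Hence $\CL:=\Lat(\CA_d)\subset\CD'=\CD$ is a CSL.

An operator $X$ commutes with $U_c$ if and only if $(I-Q)XQ=0$ for all spectral projections $Q$ of $U_c$. Therefore \eqref{eq:def} is equivalent to a family of equations $PTQ=0$ with $P,Q$ projections in $\CD$. For such a pair, the closed span of $\CA_dQ\CH$ is an invariant subspace which contains $Q\CH$ and is annihilated by $P$. So $PTQ=0$ for every $T\in\Alg(\CL)$, and $\Alg(\CL)=\CA_d$.

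Finally, if $T,T^*\in\CA_d$, then $T$ is a diagonal matrix whose entries commute with every $U_c$. Hence $\CL'=\diag(\CA_d)=\CD$.
\end{proof}

We now recall a standard way of producing conditional expectations. For a translation invariant mean $\mu$ on $\Zb$ and $c\in C$, define $\mathbb{E}_c^\mu:\Clb(\CH_0)\to\Clb(\CH_0)$ by
\[
\langle \mathbb{E}_c^\mu(X)\xi,\eta\rangle=\mu\big(k\mapsto\langle U_c^{-k}XU_c^{k}\xi,\eta\rangle\big).
\]
This is a conditional expectation onto $\{U_c\}'$, and $\mathbb{E}^\mu_c(X)$ commutes with $U_{c'}$ whenever $X$ does. For $g\in l^\infty(\Zb)$, let $M_c(g)$ be the Fourier multiplier $\zeta^n\mapsto g(n_c)\zeta^n$. It commutes with $U_{c'}$ for $c'\ne c$. Since $U_c^{-k}M_c(g)U_c^k=M_c(g(\cdot+k))$, the invariance of $\mu$ gives
\begin{equation}\label{eq:mean}
\mathbb{E}_c^\mu(M_c(g))=\mu(g)I.
\end{equation}

Choose pairwise disjoint sets $Z_J\subset\Zb$, indexed by the long intervals, each containing arbitrarily long runs of consecutive integers. A weak$^*$ cluster point of the averages over such runs is an invariant mean $\mu_J$ with $\mu_J(1_{Z_J})=1$. In the same way, choose invariant means $\mu_\pm$ with $\mu_\pm(\sgn)=\pm1$. Fix also a character $\tau$ of $\CD_0$ and a total order on $C$.

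A \textit{path of degree} $\alpha\in\Nb^d$ is a family
\[
p=(p_{i,k}: 1\le i\le d,\ 0\le k\le\alpha_i)
\]
of natural numbers such that $p_{i,k}\ge p_{i,k-1}+2$ for $k\ge1$. Its \textit{edges} are the elements $(i,[p_{i,k-1},p_{i,k}])$ of $C$. For $\beta\le\alpha$ put $p(\beta)=(p_{1,\beta_1},\dots,p_{d,\beta_d})$. The entries with $k\le\beta_i$ form a path $p_{\le\beta}$ of degree $\beta$, and those with $k\ge\beta_i$ form a path $p_{\ge\beta}$ of degree $\alpha-\beta$. For $c=(i,J)\in C(p(0),p(\alpha))$, define
\[
F_c^p:=\begin{cases}
\frac12\big(\mathbb{E}_c^{\mu_+}-\mathbb{E}_c^{\mu_-}\big) & \text{if $c$ is an edge of $p$},\\[2pt]
\mathbb{E}_c^{\mu_{J'}} & \text{if $J$ is short and $(i,J')$ is the edge with $J\subset J'$},\\[2pt]
\mathbb{E}_c^{\mu_+} & \text{otherwise}.
\end{cases}
\]
These maps have the following properties.
\begin{itemize}
\item[(a)] $F_c^p$ is contractive, $F^p_c(X)$ commutes with $U_c$, and $F_c^p(X)$ commutes with $U_{c'}$ whenever $X$ does.
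\item[(b)] If $Y$ commutes with $U_c$, then $F_c^p(XY)=F_c^p(X)Y$ and $F_c^p(YX)=YF_c^p(X)$.
\item[(c)] If $Y$ commutes with $U_c$, then $F_c^p(Y)=0$ when $c$ is an edge of $p$, and $F_c^p(Y)=Y$ otherwise.
\end{itemize}
Let $\sigma_p$ be the composition of the maps $F_c^p$, $c\in C(p(0),p(\alpha))$, in the fixed order. (If $\alpha=0$, it is the identity.) For $T\in\CA_d$, the operator $\sigma_p(T_{p(0)p(\alpha)})$ commutes with every $U_c$, by (a) and \eqref{eq:def}. It therefore lies in $\CD_0$, and
\[
\psi_p(T):=\tau\big(\sigma_p(T_{p(0)p(\alpha)})\big)
\]
defines a contractive linear functional on $\CA_d$.

\begin{lem}\label{lem:leibniz}
For every path $p$ of degree $\alpha$ and all $A,B\in\CA_d$,
\[
\psi_p(AB)=\sum_{\beta\le\alpha}\psi_{p_{\le\beta}}(A)\,\psi_{p_{\ge\beta}}(B).
\]
\end{lem}

\begin{proof}
Put $u=p(0)$ and $v=p(\alpha)$. We apply $\sigma_p$ to each term $A_{uw}B_{wv}$ of \eqref{eq:prod}.

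Suppose first that $w$ is not of the form $p(\beta)$. Then there is an edge $c=(i,J)$ such that $w_i$ is an interior point of $J$. This $c$ belongs to neither $C(u,w)$ nor $C(w,v)$, so $A_{uw}B_{wv}$ commutes with $U_c$. By (a), this remains true after applying the maps that precede $F_c^p$. By (c), the term is annihilated.

Now let $w=p(\beta)$. We apply the maps $F_c^p$ one at a time, and claim that at each stage the result is a product $XY$, where $X$ commutes with $U_c$ for $c\notin C(u,w)$ and $Y$ commutes with $U_c$ for $c\notin C(w,v)$. Initially $X=A_{uw}$ and $Y=B_{wv}$. If $c\in C(u,w)$, then $c\notin C(w,v)$, so (b) gives
\[
F_c^p(XY)=F_c^p(X)Y=F_c^{p_{\le\beta}}(X)Y.
\]
Similarly, $F_c^p(XY)=XF_c^{p_{\ge\beta}}(Y)$ if $c\in C(w,v)$. If $c$ lies in neither set, then it is not an edge, and $F_c^p(XY)=XY$ by (c). In each case (a) shows that the commutation relations persist. Hence
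\[
\sigma_p(A_{uw}B_{wv})=\sigma_{p_{\le\beta}}(A_{uw})\,\sigma_{p_{\ge\beta}}(B_{wv}).
\]
Both factors lie in $\CD_0$, and it remains to apply $\tau$.
\end{proof}

The next step removes the dependence on the path.

\begin{prop}\label{prop:phi}
There is a unital contractive homomorphism $\Phi:\CA_d\to H^\infty(\Db^d)$ with the following property. If $T\in\CA_d$ and $\psi_p(T)$ has the same value for all paths $p$ of degree $\alpha$, then this value is the $\alpha$-th Taylor coefficient of $\Phi(T)$.
\end{prop}

\begin{proof}
Fix a free ultrafilter $\CU$ on $\Nb$. Order the pairs $(i,k)$ lexicographically. For a bounded function of the variables $p_{i,k}$, let $\Lim_p$ denote the iterated limit along $\CU$ in this order, with $p_{1,0}$ outermost. This is a multiplicative linear functional.

Since the limit in $p_{i,k}$ is taken while $p_{i,k-1}$ is fixed, the indicator function of the set of paths has limit $1$. Thus $\Lim_p$ depends only on the values of a function on paths. Moreover, if a function depends only on $p_{\le\beta}$, then the limits in the other variables have no effect, and the remaining variables occur in their own lexicographic order. Its limit therefore equals the limit over paths of degree $\beta$. The same applies to $p_{\ge\beta}$, with degree $\alpha-\beta$.

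Put $\varphi_\alpha(T):=\Lim_p\psi_p(T)$, the limit being over paths of degree $\alpha$. Then $|\varphi_\alpha(T)|\le\|T\|$. By Lemma~\ref{lem:leibniz} and the preceding observations,
\[
\varphi_\alpha(AB)=\sum_{\beta\le\alpha}\varphi_\beta(A)\varphi_{\alpha-\beta}(B).
\]
Also $\varphi_0(I)=1$, and $\varphi_\alpha(I)=0$ for $\alpha\ne0$. Hence, for each $z\in\Db^d$, the absolutely convergent series
\[
\Phi(T)(z):=\sum_{\alpha\in\Nb^d}\varphi_\alpha(T)z^\alpha
\]
defines a character of the Banach algebra $\CA_d$. Characters are contractive, so $\Phi(T)\in H^\infty(\Db^d)$ and $\|\Phi(T)\|_\infty\le\|T\|$.
\end{proof}

It remains to lift the coordinate functions. For $1\le i\le d$, define a matrix $S_i$ as follows. If $u_j=v_j$ for all $j\ne i$ and $J=[u_i,v_i]$ is a long interval, put
\begin{equation}\label{eq:S}
(S_i)_{uv}:=M_{(i,J)}(\sgn)\;M_{(i,[u_i,u_i+1])}(1_{Z_J})\;M_{(i,[v_i-1,v_i])}(1_{Z_J}).
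\end{equation}
All other entries are zero. The three elements of $C$ in \eqref{eq:S} are distinct and belong to $C(u,v)$. The first factor is a Hilbert transform, which is what $\Phi$ detects. The other two factors make $S_i$ bounded.

\begin{lem}\label{lem:S}
Each $S_i$ is a partial isometry in $\CA_d$, and $\Phi(S_i)=z_i$.
\end{lem}

\begin{proof}
Fix a monomial $\zeta^n$. It is an eigenvector of every $(S_i)_{uv}$, with eigenvalue $0$ or $\pm1$. For a given $v$, the integer $n_{(i,[v_i-1,v_i])}$ lies in at most one of the sets $Z_J$, so at most one $u$ gives a nonzero eigenvalue. Using $n_{(i,[u_i,u_i+1])}$ instead, we see that for a given $u$ there is at most one such $v$. Thus $S_i$ acts on $l^2(\Nb^d)\otimes\zeta^n$ as a signed partial permutation matrix. It is therefore a partial isometry, and it satisfies \eqref{eq:def}.

Let $p$ be a path of degree $\alpha$, and put $u=p(0)$, $v=p(\alpha)$. If $\alpha=0$, or if $\alpha_j>0$ for some $j\ne i$, then $(S_i)_{uv}=0$. If $\alpha_i\ge2$, then the edge $c=(i,[p_{i,0},p_{i,1}])$ is not among the three elements in \eqref{eq:S}. So $(S_i)_{uv}$ commutes with $U_c$, and $\psi_p(S_i)=0$ by (a) and (c).

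In the remaining case $z^\alpha=z_i$, and $(i,J)$ is the only edge of $p$. By (b), (c) and \eqref{eq:mean}, the map $\sigma_p$ replaces the first factor in \eqref{eq:S} by $\frac12(\mu_+(\sgn)-\mu_-(\sgn))=1$, and each of the other two by $\mu_J(1_{Z_J})=1$. Hence $\psi_p(S_i)=1$, and Proposition~\ref{prop:phi} applies.
\end{proof}

\begin{thm}\label{thm:retract}
For every $d\ge1$, there are unital contractive homomorphisms
\[
\iota:H^\infty(\Db^d)\to\CA_d,\qquad \Phi:\CA_d\to H^\infty(\Db^d)
\]
such that $\Phi\circ\iota=\id$ and $\Phi(\CD)=\Cb1$. Moreover, $\iota$ is completely contractive, and all diagonal entries of $\iota(f)$ equal $f(0)I$.
\end{thm}

\begin{proof}
Grouping the coordinates according to the value of $i$ writes $\CH$ as a tensor product of $d$ Hilbert spaces, with $S_i$ acting on the $i$-th factor. In particular, the $S_i$ commute. Applying Sz.-Nagy's dilation theorem in each factor, we obtain
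\begin{equation}\label{eq:vn}
\Big\|\sum_\alpha S^\alpha\otimes a_\alpha\Big\|\le\sup_{z\in\Db^d}\Big\|\sum_\alpha z^\alpha a_\alpha\Big\|
\end{equation}
for all polynomials with operator coefficients, where $S^\alpha=S_1^{\alpha_1}\cdots S_d^{\alpha_d}$.

Let $f\in H^\infty(\Db^d)$. The operators $\sum_\alpha r^{|\alpha|}\widehat f(\alpha)S^\alpha$, $0<r<1$, have norm at most $\|f\|_\infty$. Since $(S^\alpha)_{uv}=0$ unless $\alpha\le v-u$, they converge in the weak operator topology as $r\to1$. Their limit $\iota(f)\in\CA_d$ has entries given by the finite sums
\[
\iota(f)_{uv}=\sum_{\alpha\le v-u}\widehat f(\alpha)(S^\alpha)_{uv}.
\]
This formula and \eqref{eq:prod} show that $\iota$ is a unital homomorphism with the stated diagonal entries. The inequality \eqref{eq:vn} passes to the limit, so it holds for $\iota\otimes\id$ on $H^\infty(\Db^d)\odot\Clb(\CK)$. In particular, $\iota$ is completely contractive.

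By Lemma~\ref{lem:S}, $\Phi\circ\iota$ fixes the polynomials. Given $f$ and $N\ge1$, Taylor expansion in one variable at a time gives
\[
f=g_0+\sum_{i=1}^d z_i^Ng_i,
\]
where $g_0$ is a polynomial and $g_i\in H^\infty(\Db^d)$. Then $\Phi(\iota(f))=g_0+\sum_i z_i^N\Phi(\iota(g_i))$. Hence $f$ and $\Phi(\iota(f))$ have the same $\alpha$-th coefficient whenever $\max_i\alpha_i<N$. As $N$ is arbitrary, $\Phi\circ\iota=\id$.

Finally, $\psi_p$ vanishes on $\CD$ for every path of nonzero degree, so $\Phi(\CD)=\Cb1$.
\end{proof}

Thus the character space of $\CA_d$ contains an analytic polydisc whose points all agree on the diagonal. In particular, $\CA_d$ has nonzero bounded point derivations. Letting $d$ vary gives more.

\begin{cor}\label{cor:universal}
There is a multiplicity free CSL algebra on a separable Hilbert space which admits a bounded homomorphism onto every separable uniform algebra. In particular, it maps onto $C(X)$ for every compact metrizable space $X$.
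\end{cor}

\begin{proof}
The bounded direct sum $\CA=\bigoplus_{d\ge1}\CA_d$ is a multiplicity free CSL algebra. For $T=(T_d)\in\CA$, take the limit along a free ultrafilter of each Taylor coefficient of $\Phi(T_d)$. This defines a homomorphism of $\CA$ into the formal power series in $z_1,z_2,\dots$. When all but finitely many variables are set equal to zero, the series of $T$ represents a function bounded by $\|T\|$. So its $m$-homogeneous part $g_m$ extends to a polynomial on $c_0$ of norm at most $\|T\|$.

We use the theorem of Bogdanowicz and Pe\l czy\'nski that every bounded polynomial on $c_0$ is a uniform limit, on the unit ball, of polynomials in finitely many coordinates (see \cite{Din}). It implies that $g_m(z_1,\dots,z_n,0,0,\dots)$ converges to $g_m$ uniformly on that ball.

Let $(f_n)$ be dense in the ball of radius $1/2$ of a separable uniform algebra $\CB$. Then $g_m(f_1,\dots,f_n,0,\dots)$ converges in $\CB$ to an element of norm at most $2^{-m}\|T\|$. Summing over $m$ gives a bounded homomorphism $\CA\to\CB$. For $\lambda\in l^1$, it sends the element with $T_d=\sum_{n\le d}\lambda_nS_n$ to $\sum_n\lambda_nf_n$. Every element of $\CB$ has this form.
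\end{proof}

\begin{rem}\label{rem:atomic}
The continuous MASA is essential. Suppose that a closed algebra on a separable Hilbert space contains an atomic MASA. Each of its characters extends to a state of $\Clb(\CH)$ which is pure on that MASA. By the theorem of Marcus, Spielman and Srivastava \cite{MSS}, this state is determined by its restriction to the MASA. So no homomorphism like $\Phi$ can exist. This applies, in particular, to the nest algebra of upper triangular operators on $l^2(\Nb)$.
\end{rem}

\section{Invertible elements and idempotents of CSL algebras}

We use a classical family of invertible functions with unbounded argument. For $t\in\Rb$ and $z\in\Db$, put
\[
h(z)=\log\frac{1+z}{1-z},\qquad f_t(z)=e^{ith(z)}.
\]
Since $|\operatorname{Im}h|<\pi/2$ and $h(\tanh(s/2))=s$ for $s\in\Rb$, we have
\begin{equation}\label{eq:ft}
e^{-\pi|t|/2}\le|f_t|\le e^{\pi|t|/2},\qquad f_t(\tanh(s/2))=e^{its}.
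\end{equation}

\begin{thm}\label{thm:inv}
The invertible group of $\CA_d$ has continuum many connected components. More precisely, the operators $G_t:=\iota(f_t(z_1))$ satisfy $\|G_t^{\pm1}\|\le e^{\pi|t|/2}$, and $t\mapsto[G_t]$ is an injective homomorphism from $\Rb$ into $K_1(\CA_d)$.
\end{thm}

\begin{proof}
Clearly $G_sG_t=G_{s+t}$, and the norm estimate follows from \eqref{eq:ft}. Suppose that $G_t\oplus I_n$ lies in the identity component of $GL_{n+1}(\CA_d)$ for some $n\ge0$. Then it is a finite product of exponentials. Applying $\Phi$ entrywise and taking determinants, we get $f_t(z_1)=e^{g(z)}$ for some $g\in H^\infty(\Db^d)$. Then $g(z)-ith(z_1)$ is constant. Since $h$ is unbounded, $t=0$.
\end{proof}

By contrast, $K_1(\CD)=0$, as for every von Neumann algebra.

We turn to $K_0$. Two idempotent matrices $e$ and $e'$ over an algebra are \textit{equivalent} if $e=xy$ and $e'=yx$ for some rectangular matrices $x,y$. All finitely generated projective modules over $H^\infty(\Db)$ are free (see the appendix of \cite{Bru}), so we work with two variables.

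Let $\CO$ be the $*$-algebra of real-analytic functions on $\Tb^2$. Each $g\in\CO$ extends holomorphically to a product of annuli around $\Tb^2$. By \eqref{eq:ft}, for all small $t>0$ the function
\[
g_t(z_1,z_2):=g(f_t(z_1),f_t(z_2))
\]
belongs to $H^\infty(\Db^2)$. We use the same notation for matrices over $\CO$. Algebraic identities on $\Tb^2$ persist under $g\mapsto g_t$, by analytic continuation.

Approximating a smooth map $\Tb^2\to S^2$ of degree one by trigonometric polynomials and normalizing, we obtain a real-analytic map of degree one. Identify $S^2$ with the rank-one projections in $M_2(\Cb)$. This gives a projection $q\in M_2(\CO)$ of rank one with nonzero Chern number, that is,
\[
\kappa:=\int_{\Tb^2}\tr(q\,dq\wedge dq)\ne0 .
\]
After conjugating by a constant unitary, we may assume that $q(1,1)$ is the matrix unit $e_{11}$. The following lemma is an application of the usual Chern--Weil formula.

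\begin{lem}\label{lem:chern}
Let $t>0$ be small enough for $q_t$ to be defined. For $m\ge1$ and $k\ge0$, the idempotent $q_t^{\oplus m}\oplus I_k$ is not equivalent over $H^\infty(\Db^2)$ to an identity matrix.
\end{lem}

\begin{proof}
Suppose that $r:=q_t^{\oplus m}\oplus I_k=xy$ and $yx=I$. Substitute $z_j=\tanh(s_j/2)$, and regard $r,x,y$ as functions of $(s_1,s_2)\in\Rb^2$. Since $dz_j/ds_j=(1-z_j^2)/2$, the Schwarz--Pick lemma shows that $x$ has bounded partial derivatives. So the matrix $1$-form $\theta=y\,dx=-dy\,x$ has bounded coefficients. From $y\,dr=\theta y+dy$ and $dr\,x=dx-x\theta$, we obtain
\[
\tr(r\,dr\wedge dr)=\tr(dy\wedge dx+\theta\wedge\theta)=d\tr\theta .
\]
Integrate over the square $[0,2\pi N/t]^2$. By \eqref{eq:ft}, $q_t=q(e^{its_1},e^{its_2})$, so the left side gives $m\kappa N^2$. By Stokes' theorem, the right side gives $O(N)$. This is impossible for large $N$.
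\end{proof}

Let $\delta:\CA_d\to\CD$ be the map which keeps only the diagonal entries. By \eqref{eq:prod} it is a homomorphism, and it is the identity on $\CD$.

\begin{thm}\label{thm:idem}
For small $t>0$, the idempotent $E:=\iota(q_t)\in M_2(\CA_2)$ satisfies $\delta(E)=e_{11}\otimes I$. The element $[E]-[I]$ of $K_0(\CA_2)$ has infinite order, and none of its nonzero multiples lies in the image of $K_0(\CD)$. In particular, $E$ is not equivalent to any projection in a matrix algebra over $\CA_2$.
\end{thm}

\begin{proof}
Since $f_t(0)=1$, we have $q_t(0)=e_{11}$, which gives the first assertion. If $m[E]=m[I]$ for some $m\ge1$, then applying $\Phi$ gives $m[q_t]=m[1]$ in $K_0(H^\infty(\Db^2))$. This contradicts Lemma~\ref{lem:chern}. So $[E]-[I]$ has infinite order. It lies in the kernel of $\delta_*$, whereas $\delta_*$ is injective on the image of $K_0(\CD)$. Finally, every projection in $M_n(\CA_2)$ belongs to the diagonal $M_n(\CD)$.
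\end{proof}

\begin{question}
By Remark~\ref{rem:atomic}, our obstruction is not available for an algebra containing an atomic MASA. Is there such a CSL algebra whose invertible group is disconnected? Is there one whose lattice has finite width?
\end{question}

\section{Stable isomorphisms with small distortion}

In this section $\CA=\CA_2$, and $E=\iota(q_t)$ is the idempotent of Theorem~\ref{thm:idem}. Let $\CB_t$ be the algebra $EM_2(\CA)E$, acting on the closed subspace $E\CH^2$ of $\CH^2=\CH\oplus\CH$. We identify its elements with operators $T=ETE$ on $\CH^2$. The two norms are related, at every matrix level, by
\begin{equation}\label{eq:norms}
\big\|T|_{E\CH^2}\big\|\le\|T\|\le\|E\|\,\big\|T|_{E\CH^2}\big\| .
\end{equation}

Let $Q_n$ be the projection, on $\CH$ or on $\CH^2$, corresponding to the indices $v\in\Nb^2$ with $v_1+v_2=n$. Put $N_n=Q_0+\dots+Q_n$ and $N_{-1}=0$. The subspaces $N_n\CH^2$ are invariant under $M_2(\CA)$. Distinct indices with the same sum are incomparable, so $\delta(T)=\sum_nQ_nTQ_n$. The subspaces
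\[
\CV_n:=EN_n\CH^2=E\CH^2\cap N_n\CH^2
\]
are invariant under $\CB_t$, and their union is dense in $E\CH^2$.

\begin{lem}\label{lem:B}
The algebra $\CB_t$ is unital and reflexive, and its diagonal is commutative.
\end{lem}

\begin{proof}
The unit is $E$. For each $P\in\Lat(\CA)$, the subspace $E(P\oplus P)\CH^2$ is invariant under $\CB_t$ and is contained in $(P\oplus P)\CH^2$. If an operator $T$ on $E\CH^2$ leaves all these subspaces invariant, then $TE$ leaves every $(P\oplus P)\CH^2$ invariant. Hence $TE\in M_2(\CA)$ and $T\in\CB_t$.

The bounded homomorphism $\delta$ maps $\CB_t$ into the commutative algebra $e_{11}\otimes\CD$. An element of its kernel is nilpotent on each $\CV_n$, so it is zero if it is self-adjoint on $E\CH^2$. The kernel of $\delta$ on the C$^*$-algebra $\diag(\CB_t)$ is a closed ideal, and is therefore spanned by self-adjoint elements. So $\delta$ is injective on $\diag(\CB_t)$.
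\end{proof}

The next lemma is the familiar absorption argument behind the stable isomorphism theorem of Brown \cite{Bro}, carried out with real-analytic coefficients.

\begin{lem}\label{lem:absorb}
There is $x\in\CO\odot\Clb(\CK,\Cb^2\otimes\CK)$ such that $x^*x=I$ and $xx^*=q\otimes I$ on $\Tb^2$.
\end{lem}

\begin{proof}
Consider the monoid of Murray--von Neumann classes of projections in matrix algebras over $\CO\odot\Clb(\CK)$. Put $a=[1\otimes I]$ and $b=[q\otimes I]$. Since $\CK\oplus\CK\simeq\CK$, we have $2a=a$ and $2b=b$. From $q\le I_2$ we get $a=b+a'$ for some $a'$.

Stacking the two columns of $q$ gives a vector $w\in\CO^4$ with $w^*w=\tr q=1$ and $ww^*\le q\oplus q$. Hence $b=a+b'$ for some $b'$. Therefore
\[
b=a+b'=2a+b'=a+b=2b+a'=b+a'=a.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:notcsl}
The algebra $\CB_t$ is not algebraically isomorphic to any CSL algebra.
\end{prop}

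\begin{proof}
Suppose that $\Theta:\Alg(\CM)\to\CB_t$ is an algebra isomorphism, where $\CM$ is a CSL. We show that $E$ is then equivalent to $I$, contrary to Theorem~\ref{thm:idem}.

The element $B_n=EN_nE$ of $\CB_t$ is an idempotent with range $\CV_n$. Hence $B_{n+1}B_n=B_n$, and $TB_n=B_nTB_n$ for all $T\in\CB_t$. It follows that the ranges of the idempotents $\Theta^{-1}(B_n)$ are increasing and invariant under $\Alg(\CM)$. Let $R_n$ be the projections onto these ranges, with $R_{-1}=0$. The algebra $\Alg(\CM)$ contains a MASA, and $R_n$ commutes with it, so $R_n\in\Alg(\CM)$.

From $R_n\Theta^{-1}(B_n)=\Theta^{-1}(B_n)$ and $\Theta^{-1}(B_n)R_n=R_n$, we see that $E_n:=\Theta(R_n)$ is an idempotent with range $\CV_n$. Since $E_n=E_nE$, it follows that
\begin{equation}\label{eq:En}
E_nN_n=EN_n,\qquad N_nE_n=E_n.
\end{equation}
The idempotents $\Pi_n:=E_n-E_{n-1}$ satisfy $\Pi_n\Pi_m=0$ for $n\ne m$. For a finite set $F\subset\Nb$, write $\Pi_F=\sum_{n\in F}\Pi_n$.

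\medskip
\noindent\textbf{Claim 1:} $M:=\sup_F\|\Pi_F\|<\infty$.
\medskip

We use an argument of Bade and Curtis \cite{BC}, which does not require $\Theta$ to be continuous. If the claim fails, there are pairwise disjoint finite sets $F_{jk}$, $j,k\ge1$, with $\|\Pi_{F_{jk}}\|\ge8^{j+k}$. The operators $P_{jk}=\Theta^{-1}(\Pi_{F_{jk}})$ are mutually orthogonal projections. Put $T_j=\sum_k2^{-k}P_{jk}$, choose $k_j$ with $2^{k_j}\ge\|\Theta(T_j)\|$, and put $T=\sum_j2^{-j}P_{jk_j}$. Then $T_jT=2^{-j-k_j}P_{jk_j}$, so
\[
8^{j+k_j}\le\|\Pi_{F_{jk_j}}\|\le2^{j+2k_j}\|\Theta(T)\|
\]
for all $j$. This is impossible, and the claim follows.

\medskip
Let $W:\CH\to\CH^2$ be the inclusion of the first summand, so that $\delta(E)=WW^*$.

\medskip
\noindent\textbf{Claim 2:} $Q_nW^*\Pi_nWQ_n=Q_n$ and $\Pi_nWQ_nW^*\Pi_n=\Pi_n$.
\medskip

By \eqref{eq:En},
\[
\Pi_nN_{n-1}=0,\qquad N_n\Pi_n=\Pi_n,\qquad Q_n\Pi_nQ_n=Q_nEQ_n=WW^*Q_n.
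\]
The last equality gives the first identity. Since $E\Pi_n=\Pi_n$ and $Q_nEN_{n-1}=0$, we also have
\[
Q_n\Pi_n=Q_nEN_n\Pi_n=Q_nEQ_n\Pi_n=WQ_nW^*\Pi_n.
\]
Therefore $\Pi_nWQ_nW^*\Pi_n=\Pi_nQ_n\Pi_n=\Pi_nN_n\Pi_n=\Pi_n$, which proves the claim.

\medskip
Now put
\[
X_n=\sum_{k\le n}\Pi_kWQ_k\in M_{2,1}(\CA),\qquad Y_n=\sum_{k\le n}Q_kW^*\Pi_k\in M_{1,2}(\CA).
\]
The operator $X_n$ is the average of $\big(\sum_{k\le n}\epsilon_k\Pi_k\big)W\big(\sum_{k\le n}\epsilon_kQ_k\big)$ over all choices of signs $\epsilon_k$. So $\|X_n\|\le2M$, and likewise $\|Y_n\|\le2M$. The sequence $X_n$ is eventually constant on each $N_k\CH$, and the summands of $Y_n$ have orthogonal ranges. Hence both sequences converge strongly, to some $X\in M_{2,1}(\CA)$ and $Y\in M_{1,2}(\CA)$.

By Claim~2, $Y_nX_n=N_n$ and $X_nY_n=E_n$. By Claim~1 and \eqref{eq:En}, $E_n\to E$ strongly. Thus $YX=I$ and $XY=E$, which is the desired contradiction.
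\end{proof}

\begin{thm}\label{thm:stable}
For every $\varepsilon>0$, there is a unital reflexive algebra $\CB$ on a separable Hilbert space, with commutative diagonal, such that the following hold:
\begin{itemize}
\item[(i)] there is an algebra isomorphism $\Psi:\CA_2\otimes\Clk\to\CB\otimes\Clk$ with
\[
\|\Psi\|_{cb}\,\|\Psi^{-1}\|_{cb}<1+\varepsilon;
\]
\item[(ii)] $\CB$ is not algebraically isomorphic to $\CA_2$, nor to any other CSL algebra.
\end{itemize}
\end{thm}

\begin{proof}
We take $\CB=\CB_t$ for a small $t>0$. By Lemma~\ref{lem:B} and Proposition~\ref{prop:notcsl}, only (i) remains to be proved.

Choose $\eta>0$ with $(1+\eta)^6<1+\varepsilon$. Let $x$ be as in Lemma~\ref{lem:absorb}, and let $y=x^*$ on $\Tb^2$. Both are finite sums of elementary tensors and have norm one on $\Tb^2$. So their holomorphic extensions have norm at most $1+\eta$ near $\Tb^2$. By \eqref{eq:ft}, we have $\|x_t\|_\infty,\|y_t\|_\infty\le1+\eta$ for small $t$.

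Put $X=(\iota\otimes\id)(x_t)$ and $Y=(\iota\otimes\id)(y_t)$. These are rectangular matrices over $\CA\odot\Clb(\CK)$. By \eqref{eq:vn} they have norm at most $1+\eta$, and
\[
YX=I,\qquad XY=E\otimes I.
\]
In particular, $\|E\|\le(1+\eta)^2$. The map $\Psi(T)=XTY$ is an isomorphism of $\CA\otimes\Clk$ onto $EM_2(\CA)E\otimes\Clk$, with inverse $T\mapsto YTX$. By \eqref{eq:norms}, $\|\Psi\|_{cb}\le(1+\eta)^2$ and $\|\Psi^{-1}\|_{cb}\le(1+\eta)^4$.
\end{proof}

\begin{rem}
The isomorphism in Theorem~\ref{thm:stable} cannot be made isometric, by an argument of the type used in \cite{KKL}. Indeed, an isometric isomorphism $\CB\otimes\Clk\to\CA_2\otimes\Clk$ restricts to a $*$-isomorphism of the diagonals. It therefore carries $I\otimes e_{11}$ to a full abelian projection in $\CD\otimes\Clk$, that is, to a line bundle over the spectrum of $\CD$. This spectrum is totally disconnected, so the projection is equivalent to $I\otimes e_{11}$. Comparing corners would then give $\CB\simeq\CA_2$.
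\end{rem}

\begin{question}
Corollary~\ref{cor:universal} concerns commutative quotients only. Is every separable unital operator algebra a quotient of a multiplicity free CSL algebra?
\end{question}

\end{document}
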